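\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\be}{\boldsymbol{e}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of site-monotonicity for reflection positive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the site-monotonicity theorem of Lees and Taggi for
reflection positive models on the torus. We write the two-point function as a
Gram matrix, and the theorem follows by expanding two squares. Two further
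squares yield their point-wise positivity theorem, with constants that do not
depend on the dimension and on a larger set of vertices. We also show that, for
reflections through vertices, the original statement needs a sign condition,
which is satisfied in all of its applications.
\end{abstract}

\section{Introduction}

We study the two-point function of a reflection positive model on the torus
$\T_L=\Z^d/L\Z^d$. Lees and Taggi \cite{LT2} showed, in a setting that covers
classical spins, quantum spins and random loops, that this function is dominated
by its values on the coordinate axes and is monotone along them. The purpose of
this note is to derive their theorem directly from the positivity of a quadratic
form.

Such results complement the infrared bound of Fr\"ohlich, Simon and Spencer
\cite{FSS}, which controls the Ces\`aro sum of the two-point function but not its
individual values (see also \cite{DLS,FILS} and the survey \cite{B}).
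Monotonicity for the Ising and rotator models goes back to Messager and
Miracle-Sol\'e \cite{MMS}. Lees and Taggi obtained it from reflection positivity,
first for the random path model \cite{LT1} and then in general \cite{LT2}. Taggi
and Wu \cite[Section 4.2]{TW} prove convexity and monotonicity along an axis for
products of two one-site functions, and Klippel, Taggi and Wu
\cite[Section 4.3]{KTW} carry the argument of Lees and Taggi over to long-range
weights.

The proof in \cite{LT2} applies the Cauchy--Schwarz inequality to two products
depending on a small parameter, expands to second order, and cancels the unwanted
terms. This gives an inequality for subsets of the torus, from which monotonicity
is deduced by iteration and contradiction. We use instead one half-torus
observable for each vertex. The inner products of these observables are exactly
the values of the two-point function, so there is no parameter, nothing has to
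cancel, and the inequality for subsets is not needed. Both kinds of reflection
are treated at once.

The inequalities \eqref{eq:square1} and \eqref{eq:square2} that we arrive at are
those of \cite{LT1,LT2}, and only their derivation differs. Regarding reflection
positivity as an inner product is the classical idea of Osterwalder and Schrader
\cite{OS}, see also \cite{FILS}. In infinite volume it gives monotonicity through
the spectral representation \cite[Section 5]{ADC}, or through positive Hankel
matrices, as in \cite[Lemma S7.4]{Bh}.

Our second result concerns point-wise positivity. Unlike subsets, linear
combinations of observables can be averaged over a hyperplane and subtracted.
This replaces the passage through all $d$ directions in \cite{LT2}, which costs a
factor exponential in $d$, by a single step. If the two-point function is at most
$M$, a Ces\`aro sum above $M/2$ then suffices for positivity near the origin,
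where \cite{LT2} requires $(1-4^{-d})M$. Moreover, one odd coordinate is enough,
where \cite{LT2} requires all coordinates to be odd.

\section{Model and main result}

We work in the setting of \cite{LT2}. Let $d\geq2$ and $L\in2\N$, and write $o$
for the origin of $\T_L$ and $\be_1,\dots,\be_d$ for the unit vectors. A
configuration $w=(w_x)_{x\in\T_L}$ assigns a local state to each vertex. We are
given a real, finite dimensional algebra $\Acal_L$ of functions of $w$,
containing the constants, and a linear functional $\langle\cdot\rangle$ on
$\Acal_L$ with $\langle1\rangle=1$. The functional need not be positive. A
function has \emph{domain} $D$ if it depends only on $(w_x)_{x\in D}$.

\subsection{Reflection positivity}

For $i\in\{1,\dots,d\}$ and $m\in\frac12\Z$, let $\vartheta$ be the reflection of
$\T_L$ that replaces $x_i$ by $2m-x_i$. It acts on configurations by
$(\vartheta w)_x=w_{\vartheta x}$ and on $\Acal_L$ by
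$\vartheta A(w)=A(\vartheta w)$. Set
\[
\T_L^+=\{x: m\leq x_i\leq m+L/2\},\qquad \T_L^-=\vartheta(\T_L^+),\qquad
P=\T_L^+\cap\T_L^-,
\]
with coordinates read modulo $L$. If $m\notin\Z$, the reflection is \emph{through
edges} and $P$ is empty. If $m\in\Z$, it is \emph{through vertices} and $P$ is its
set of fixed points. Let $\Acal_L^+$ consist of the functions in $\Acal_L$ with
domain $\T_L^+$. The functional is \emph{reflection positive} for $\vartheta$ if
the bilinear form
\begin{equation}\label{eq:form}
(A,B):=\langle A\,\vartheta B\rangle,\qquad A,B\in\Acal_L^+,
\end{equation}
is symmetric and positive semidefinite. We write $\|A\|^2=(A,A)$.

\subsection{Main results}

Let $F_o^1,F_o^2\in\Acal_L$ have domain $\{o\}$. Reflecting them successively
along a path from $o$ to $x$ gives their copies $F_x^1,F_x^2$ at $x$, which
satisfy $\vartheta F^j_x=F^j_{\vartheta x}$. The \emph{two-point function} is
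\[
G_L(x,y):=\Big\langle F_x^2F_y^2\prod_{z\in\T_L\setminus\{x,y\}}F_z^1\Big\rangle .
\]
We call it \emph{torus symmetric} if $G_L(x+z,y+z)=G_L(x,y)$ for all $x,y,z$.
This is implied by the condition of the same name in \cite{LT2}. Some conclusions
use the additional hypothesis
\begin{equation}\tag{V}\label{eq:V}
\langle\cdot\rangle\text{ is reflection positive for all reflections through
vertices, and }F_o^1\geq0 .
\end{equation}
Our main statement is \cite[Theorem 2.1]{LT2}.

\begin{thm}\label{thm:mono}
Assume that $\langle\cdot\rangle$ is reflection positive for all reflections
through edges and that $G_L$ is torus symmetric. Let $i\in\{1,\dots,d\}$. For
every $z\in\T_L$ with $z_i\neq0$,
\begin{align}
G_L(o,z)&\leq G_L(o,z_i\be_i)&&\text{if $z_i$ is odd},\label{eq:odd}\\
G_L(o,z)&\leq\tfrac12\Big(G_L\big(o,(z_i-1)\be_i\big)
 +G_L\big(o,(z_i+1)\be_i\big)\Big)&&\text{if $z_i$ is even}.\label{eq:even}
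\end{align}
For every $y\in\T_L$ with $y_i=0$, the function
\begin{equation}\label{eq:h}
h(n):=G_L(o,y+n\be_i)+G_L(o,n\be_i)
\end{equation}
is non-increasing on the odd integers of $(0,L/2]$. Under \eqref{eq:V},
inequality \eqref{eq:odd} holds for even $z_i\neq0$ as well, and $h$ is
non-increasing on all the integers of $(0,L/2]$.
\end{thm}

The conditions $z_i\neq0$ and $F_o^1\geq0$ are not printed in \cite{LT2}. The
statement is false without them, as Remark \ref{rem:needed} shows.

Our second theorem turns a bound on the Ces\`aro sum
$C_L:=|\T_L|^{-1}\sum_xG_L(o,x)$ into point-wise bounds. Call an integer in
$(0,L)$ \emph{admissible} if it is odd or if \eqref{eq:V} holds.

\begin{thm}\label{thm:pos}
In the setting of Theorem \ref{thm:mono}, let $L\geq4$ and assume that
$G_L\leq M$. Let $n\leq L/2$ be admissible and put
$\delta=\frac{L}{L-n-1}(M-C_L)$. Then
\begin{equation}\label{eq:pos}
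G_L(o,\pm n\be_i)\geq M-\delta,\qquad\text{and}\qquad
G_L(o,z)\geq M-2\delta\quad\text{whenever }z_i=\pm n .
\end{equation}
Consequently, if these assumptions hold for all even $L$ with the same $M$, and
$\liminf_LC_L\geq C_1>0$, we have the following.
\begin{enumerate}[(i)]
\item For each $\varphi<C_1$ there is $\varepsilon>0$ such that
$G_L(o,\pm n\be_i)\geq\varphi$ for all even $L$ and all admissible
$n\leq\varepsilon L$.
\item Let $C_1<M$, $\varepsilon\in(0,\frac12]$ and
$\kappa>2/(1-\varepsilon)$. For all large even $L$,
\[
G_L(o,z)\geq M-\kappa(M-C_1)
\]
whenever some coordinate of $z$ is $\pm n$ with $n\leq\varepsilon L$ admissible.
\end{enumerate}
\end{thm}

This strengthens \cite[Theorem 2.2]{LT2}. There $\varphi<C_1/2$, the condition in
(ii) is imposed on every coordinate, and $\kappa$ equals
$(\frac14-\frac\varepsilon2)^{-d}$, or $(\frac12-\varepsilon)^{-d}$ with
reflections through vertices. Both values exceed $2/(1-\varepsilon)$.

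\begin{rem}\label{rem:needed}
Each restriction that we have added to the printed statements of \cite{LT2} is
needed.
\begin{enumerate}[(i)]
\item \emph{The condition $z_i\neq0$} is also used in the proof in \cite{LT2}.
For the constant functions $F_o^1=c$ and $F_o^2=1$ we have
$G_L(o,o)=c\,G_L(o,z)$ for all $z\neq o$. Thus \eqref{eq:even} fails at $z=o$ if
$c=2$, and \eqref{eq:odd} fails at every $z\neq o$ with $z_i=0$ if $c=\frac12$.

\item \emph{The condition $F_o^1\geq0$} enters only through \eqref{eq:V}. It holds
in all applications in \cite{LT2}, where $F_o^1$ is $1$ or an indicator. To see
that it cannot be dropped, take the Ising ferromagnet with $L\geq6$, which is
reflection positive for both kinds of reflection, and let $F_o^1=\sigma_o$,
$F_o^2=1$. With $t=\tanh\beta$, the high temperature expansion gives, for
$z\neq o$,
\[
G_L(o,z)=t^{(L^d-2)/2}\big(N(z)+O(t)\big),
\]
where $N(z)$ counts the perfect matchings of $\T_L\setminus\{o,z\}$. As the torus
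is bipartite, $N(2\be_1)=0$. On the other hand $N(3\be_1)>0$, using only edges
parallel to $\be_1$, and $N(2\be_1+\be_2)>0$, using such edges and
$\{\be_1,\be_1+\be_2\}$. For small $\beta>0$, both conclusions in the last
sentence of Theorem \ref{thm:mono} therefore fail.

\item Part (i) of \cite[Theorem 2.2]{LT2} is printed for all integers $n$ but
proved for odd $n$. It fails at even $n$ for the monomer correlation of the dimer
model, which vanishes on the even sublattice and has a uniformly positive
Ces\`aro sum when $d\geq3$ \cite{T}. Finally, for $C_1=M$ the lower bounds in
parts (ii) and (iii) of that theorem would force $G_L(o,z)=M$ for large $L$. This
fails for the correlations of independent $\pm1$ spins with mean $1-1/L$.
\end{enumerate}
\end{rem}

\section{Applications}

\subsection{Quantum Heisenberg model}

Let $S_x^1,S_x^2,S_x^3$ be the spin-$S$ operators at $x$. For $u\in[-1,0]$, let
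$\langle\cdot\rangle$ be the Gibbs state at inverse temperature $\beta$ of
\[
H_u=-2\sum_{\{x,y\}}\big(S_x^1S_y^1+uS_x^2S_y^2+S_x^3S_y^3\big),
\]
where the sum is over the edges of $\T_L$. Take for $\Acal_L$ the real algebra
generated by the commuting operators $S_x^3$, which is an algebra of functions of
their eigenvalues, and let $F_x^1=1$, $F_x^2=S_x^3$. The state is reflection
positive for reflections through edges \cite{DLS,FILS}, so Theorem \ref{thm:mono}
applies to $\langle S_o^3S_z^3\rangle$.

For the antiferromagnet, $u=-1$, rotation invariance gives
$\langle S_o^3S_z^3\rangle\leq\langle(S_o^3)^2\rangle=S(S+1)/3=:M$. In $d=3$, the
infrared bound of \cite{DLS}, in the form used in the proof of
\cite[Theorem 3.2]{LT2}, states that
\begin{equation}\label{eq:DLS}
\liminf_{\beta\to\infty}\,\liminf_{L\to\infty}C_L\geq M-J\sqrt{M/2},
\qquad J=1.156\ldots
\end{equation}

\begin{thm}
Let $d=3$, $u=-1$ and $S\geq5/2$. There are $\varepsilon,\varphi>0$ such that, for
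every large $\beta$ and then every large even $L$, we have
$\langle S_o^3S_z^3\rangle\geq\varphi$ whenever some coordinate of $z$ is $\pm n$
with $n\leq\varepsilon L$ odd. If $S\geq11/2$, this holds for every $z$ with an
odd coordinate.
\end{thm}

\begin{proof}
By \eqref{eq:DLS} and Theorem \ref{thm:pos}(ii), it suffices that
$M>\frac{2}{1-\varepsilon}J\sqrt{M/2}$, that is,
$S(S+1)>6J^2/(1-\varepsilon)^2$. Since $6J^2<8.04$, this holds for $S\geq5/2$
with $\varepsilon$ small, and for $S\geq11/2$ with $\varepsilon=\frac12$.
\end{proof}

\subsection{The Random Path Model}

In the random path model of \cite{LT1,LT2}, a reflection also turns around the
links at each vertex, and the functional is not a probability measure. Neither
point affects our proof. For reflections through edges it uses, besides
\eqref{eq:form} and torus symmetry, only that $\vartheta$ is multiplicative and
that $\vartheta F_x^j=F_{\vartheta x}^j$. The monotonicity results for walks and
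loop connections in \cite[Section 3.2]{LT2} therefore follow from Theorem
\ref{thm:mono} as they do there.

\section{Proof of Theorem \ref{thm:mono}}

Write $\be=\be_i$, $H=\{y\in\T_L:y_i=0\}$ and $g(x)=G_L(o,x)$. Since $G_L$ is
symmetric in its arguments and translation invariant,
$G_L(x,x')=g(x-x')=g(x'-x)$.

Throughout, $a,b\in(0,L)$ denote admissible integers of the same parity
$p\in\{0,1\}$, and \eqref{eq:form} is taken for the reflection
$x_i\mapsto p-x_i$. This reflection is through edges if $p=1$. It is through
vertices if $p=0$, a case that occurs only under \eqref{eq:V}.

\begin{lem}\label{lem:gram}
There are functions $V_{a,y}\in\Acal_L^+$, $y\in H$, such that
\[
(V_{a,y},V_{b,y'})=g\big(y-y'+\tfrac{a+b}{2}\,\be\big).
\]
\end{lem}

\begin{proof}
The vertex $x=y+\frac{a+p}{2}\be$ lies in $\T_L^+\setminus P$. Put
\[
V_{a,y}=F_x^2\prod_{z\in\T_L^+\setminus(P\cup\{x\})}F_z^1\;
\prod_{z\in P}\sqrt{F_z^1}.
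\]
The last product is empty if $p=1$. If $p=0$, then $F_z^1\geq0$ takes finitely
many values, because $\Acal_L$ is finite dimensional, so $\sqrt{F_z^1}$ is a
polynomial in $F_z^1$ and lies in $\Acal_L$. With $x'=y'+\frac{b+p}{2}\be$, the
product $V_{a,y}\,\vartheta V_{b,y'}$ carries $F^2$ at $x$ and at
$\vartheta x'=y'+\frac{p-b}{2}\be$, and $F^1$ at every other vertex. Its
expectation is $G_L(x,\vartheta x')=g(x-\vartheta x')$.
\end{proof}

Fix $y\in H$ and let $n=(a+b)/2$. The first square is
\begin{equation}\label{eq:square1}
0\leq\|V_{a,y}-V_{b,o}\|^2=g(a\be)+g(b\be)-2g(y+n\be).
\end{equation}
Write $z=y+z_i\be$ with $0<z_i<L$. The choice $a=b=z_i$ gives \eqref{eq:odd} for
every admissible $z_i$, and the choice $a=z_i-1$, $b=z_i+1$ gives
\eqref{eq:even}.

Next, $(V_{a,y},V_{b,o})=(V_{b,o},V_{a,y})$ reads $g(y+n\be)=g(-y+n\be)$. As $g$
is even, this gives $h(L-n)=h(n)$. It also shows that $W_a:=V_{a,y}+V_{a,o}$
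satisfies $(W_a,W_b)=2h(n)$. The second square is then
\begin{equation}\label{eq:square2}
0\leq\tfrac12\|W_a-W_b\|^2=h(a)+h(b)-2h(n).
\end{equation}
Taking $a=n-2$, $b=n+2$ shows that $h$ is convex on $\{1,3,\dots,L-1\}$. Under
\eqref{eq:V}, taking $a=n-1$, $b=n+1$ shows that it is convex on
$\{1,2,\dots,L-1\}$. In either case, for admissible $k\leq l\leq L/2$, the point
$l$ lies between $k$ and $L-k$, so $h(l)\leq\max\{h(k),h(L-k)\}=h(k)$. \qed

\section{Proof of Theorem \ref{thm:pos}}

We average over the hyperplane $H$, setting
\[
\bar g(k)=\frac1{|H|}\sum_{y\in H}g(y+k\be),\qquad
\bar V_a=\frac1{|H|}\sum_{y\in H}V_{a,y}.
\]
By Lemma \ref{lem:gram},
$(\bar V_a,V_{b,y})=(\bar V_a,\bar V_b)=\bar g(\frac{a+b}{2})$. Hence, for
$y\in H$ and admissible $n$,
\begin{align}
0&\leq\tfrac12\|W_n-2\bar V_n\|^2=g(y+n\be)+g(n\be)-2\bar g(n),
\label{eq:square3}\\
0&\leq\|\bar V_a-\bar V_b\|^2=\bar g(a)+\bar g(b)-2\bar g\big(\tfrac{a+b}2\big).
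\label{eq:square4}
\end{align}

Let $n\leq L/2$ be admissible. The function $f=M-\bar g$ is non-negative,
satisfies $f(L-k)=f(k)$, and has $\sum_{k=0}^{L-1}f(k)=L(M-C_L)$. Let $\hat f$ be
the piecewise linear function on $[1,L-1]$ that interpolates $f$ at the
admissible integers. By \eqref{eq:square4}, $\hat f$ is concave and
$\hat f(k)\leq f(k)$ at every integer $k\in[1,L-1]$. The region under its graph is
convex, so it contains the trapezium with corners $(1,0)$, $(n,f(n))$,
$(L-n,f(n))$ and $(L-1,0)$. Comparing areas,
\[
(L-n-1)f(n)\leq\int_1^{L-1}\hat f\leq\sum_{k=1}^{L-1}\hat f(k)\leq L(M-C_L),
\]
where the middle step is the trapezoidal rule, which is exact for $\hat f$. Thus
$\bar g(n)\geq M-\delta$. Now \eqref{eq:square3} with $y=o$ gives
$g(n\be)\geq M-\delta$, and \eqref{eq:square3} with $g(n\be)\leq M$ gives
$g(y+n\be)\geq M-2\delta$. Since $g$ is even, \eqref{eq:pos} follows.

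Finally, $\delta\leq(M-C_1)/(1-\varepsilon)+o(1)$ as $L\to\infty$, uniformly in
$n\leq\varepsilon L$, which proves (ii). For (i), choose $\varepsilon\leq\frac12$
with $M-(M-C_1)/(1-\varepsilon)>\varphi$. The claim then holds for all $L$ beyond
some $L_0$, and reducing $\varepsilon$ below $1/L_0$ leaves no $n$ to consider
when $L\leq L_0$. \qed

\end{document}
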